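\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\protP}{\mathbb{P}}
\newcommand{\RSP}{\textsf{RSP}}
\newcommand{\Kn}{\mathrm{Kn}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\solo}[2]{\langle #1,#2\rangle}

\title{On HTLC Protocols for Multi-Party Cross-Chain Swaps\\ with Unrestricted Secrets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Herlihy modeled a multi-party cross-chain swap as a digraph of asset transfers, and asked which swaps can be carried out atomically with simple contracts. Clark, Georgiou, Poon and Chrobak answered this for hash time-lock contracts (HTLCs), under the restriction that each party creates at most one secret and each contract is locked by one such secret. The feasible digraphs are then the reuniclus digraphs. We remove the restriction, allowing any number of secrets, arbitrary messages and arbitrary off-chain cryptography. Under standard cryptographic assumptions, we prove that a digraph has an atomic HTLC protocol if and only if its reverse is a reducible flow graph for some root. This class strictly contains the reuniclus digraphs. The whole gain comes from secrets that no single party knows: without them, the answer is again the reuniclus class. We also characterize, for every $k$, the swaps that are feasible with $k$ alternative hashlock/timeout pairs per contract, and show that $\Theta(2^n/n^2)$ pairs are necessary and sufficient for $n$ parties in the worst case.
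\end{abstract}

%======================================================================
\section{Introduction}
\label{sec:intro}

In the model proposed by Herlihy~\cite{Herlihy18} in 2018, a multi-party asset swap is a strongly connected digraph. The vertices are mutually distrustful parties, and each arc is an asset that one party has agreed to hand to another. A swap protocol must complete all transfers when everybody cooperates. It must also ensure that an honest party who loses any asset receives everything it was promised, and it must give no coalition a reason to cheat. Such a protocol is called \emph{atomic}. Herlihy gave one for every swap digraph, using contracts that store the digraph and verify chains of signatures.

A much simpler tool is the \emph{hash time-lock contract} (HTLC), which releases an asset if a preimage of a given hashlock is presented before a given timeout. Herlihy showed that HTLCs suffice if some vertex lies on all cycles. Clark, Georgiou, Poon and Chrobak~\cite{CGPC24} extended this to \emph{reuniclus digraphs}, which are obtained by gluing such digraphs together at articulation vertices in a tree-like way. They also proved that their model admits no other digraphs.

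That model restricts the parties as well as the contracts. A party may create only one secret, every contract must be locked with the secret of some party, and off-chain communication is limited to distributing hashlocks. A blockchain enforces none of these rules. This leads to the following question: \emph{Which swaps can be implemented with HTLCs if the parties may do anything they like off the chain?}

\smallskip
\emph{Our contributions.}
We answer this question. By an \emph{HTLC protocol} we mean any protocol that transfers each asset through one HTLC, with no restriction on secrets or messages. Call a swap digraph \emph{co-reducible} if it has a vertex $r$ such that the arcs lying on simple paths to $r$ form no cycle. Equivalently, the reversed digraph is a reducible flow graph with root $r$.

\begin{theorem}\label{thm:main}
A swap digraph $G$ has an atomic HTLC protocol if and only if $G$ is co-reducible.
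\end{theorem}

Co-reducible digraphs can be recognized in polynomial time, and our protocol for them is efficient. They strictly include the reuniclus digraphs. For example, a biconnected reuniclus digraph cannot have two disjoint cycles, while a biconnected co-reducible digraph on $n$ vertices can have $n/2$.

Our protocols need one of two assumptions on the hash function, stated in Section~\ref{sec:model}. The first is that it applies a one-way permutation block by block. The protocol is then elementary. The second covers hash functions with a fixed input length, at the price of an off-chain secure computation. The impossibility proofs use only that the hash function is injective and efficiently computable. They remain valid with public blockchains, broadcast, a trusted setup, and a negligible probability of error.

Our protocol locks contracts with secrets that initially no party knows in full. This cannot be avoided. Say that a protocol has \emph{owned hashlocks} if, whenever a contract is created, some party already knows its secret. The protocols considered in~\cite{CGPC24} are of this kind. The next theorem extends the characterization in~\cite{CGPC24} to any number of secrets per party and to arbitrary communication.

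\begin{theorem}\label{thm:owned}
A swap digraph $G$ has an atomic HTLC protocol with owned hashlocks if and only if $G$ is a reuniclus digraph.
\end{theorem}

Theorem~\ref{thm:main} is the first case of a more general result. A \emph{$k$-HTLC} has up to $k$ hashlock/timeout pairs, any one of which can be used to claim the asset. In Section~\ref{sec:schemes} we define a \emph{$k$-scheme}, which is a purely combinatorial labeling of the arcs of $G$.

\begin{theorem}\label{thm:k}
For each $k\ge1$, a swap digraph $G$ has an atomic $k$-HTLC protocol if and only if $G$ has a $k$-scheme.
\end{theorem}

\begin{theorem}\label{thm:count}
The smallest $k$ such that every swap digraph on $n$ vertices has an atomic $k$-HTLC protocol is $\Theta(2^n/n^2)$.
\end{theorem}

Thus no amount of off-chain work yields an efficient protocol for all digraphs from contracts of this form. We do not determine the leading constant in Theorem~\ref{thm:count}.

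\smallskip
\emph{Related work.}
Two later protocols for general digraphs are close to ours. Imoto et al.~\cite{Imoto19} simplified Herlihy's contracts by making the deadline depend only on the number of signatures presented, much as in the broadcast protocol of Dolev and Strong~\cite{DS83}. Their contracts accept many different witnesses for one deadline, so Theorem~\ref{thm:count} does not apply to them. From their protocol we borrow the step in which parties confirm their incoming contracts by sending a secret to the leader. D\"ubler et al.~\cite{ATG25} unfold the digraph into a tree, possibly of exponential size, and give each contract several alternative claiming conditions. Each condition requires the secrets along one path to the leader. Our use of sets of secrets follows the same idea. We keep only the secrets of those parties that cannot be bypassed, which is what allows a single timeout. Joint generation of an HTLC secret by multi-party computation appears in~\cite{MPHTLC}. Other work deals with richer preferences~\cite{CCL22} and with griefing~\cite{XH21,GumSwap}.

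Reducible flow graphs come from compiler theory~\cite{HU74,Tarjan74}. Carter, Ferrante and Thomborson~\cite{CFT03} proved that making a complete flow graph reducible by splitting nodes requires exponentially many nodes. Theorem~\ref{thm:count} is an analogue of their result, and its upper bound is a balanced version of recursive node splitting. Our impossibility proof begins, like classical arguments about fairness~\cite{Cleve86}, by locating the first moment at which an abort matters.

%======================================================================
\section{Graph Terminology}
\label{sec:graphs}

A \emph{swap digraph} $G=(V,A)$ is a strongly connected digraph with $n\ge2$ vertices and without loops or parallel arcs. We call $u$ the \emph{seller} and $v$ the \emph{buyer} of an arc $(u,v)$. A \emph{walk} is a sequence of arcs in which the buyer of each arc is the seller of the next. A \emph{simple path} is a walk that repeats no vertex.

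\paragraph{Reuniclus digraphs.}
A \emph{bottleneck digraph} is a strongly connected digraph with a vertex, its \emph{bottleneck}, that lies on every cycle. Following~\cite{CGPC24}, $G$ is a \emph{reuniclus digraph} if it is the union of induced bottleneck subgraphs $G_1,\dots,G_p$ whose bottlenecks $b_1,\dots,b_p$ can be arranged into a rooted tree with the following property. If $b_i$ is the parent of $b_j$ then $G_i\cap G_j=\{b_j\}$, and all other pairs of these subgraphs are disjoint.

\paragraph{Co-reducible digraphs.}
An arc is \emph{$r$-forward} if it lies on a simple path that ends at $r$. So $(u,v)$ is $r$-forward exactly when $u\ne r$ and $r$ is reachable from $v$ in $G-u$. We say that $G$ is \emph{co-reducible} if, for some vertex $r$, no cycle consists of $r$-forward arcs. For the reverse of $G$, this is the standard description of reducible flow graphs in terms of dominators~\cite{HU74}. It can be tested in almost linear time for each $r$~\cite{Tarjan74}.

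As an example, take a cycle $v_1,v_2,\dots,v_{2q},v_1$ with $q\ge2$, and add the arcs $(v_{2i},v_{2i-1})$ for $i=1,\dots,q$. The only out-neighbor of $v_{2i-1}$ is $v_{2i}$, so the $v_{2q}$-forward arcs are just those of the path $v_1,\dots,v_{2q}$. Hence this digraph is co-reducible. It has $q$ disjoint cycles and no articulation vertex, so it is not a reuniclus digraph. The complete digraph on three vertices is not co-reducible.

%======================================================================
\section{Multi-Party Asset Swaps}
\label{sec:model}

We identify each arc with the asset that its seller is to transfer to its buyer. The digraph $G$ and the number $k$ are fixed, and $\lambda$ is a security parameter. ``Efficient'' and ``negligible'' refer to $\lambda$.

\paragraph{Secrets and hashlocks.}
A \emph{hashlock} is a value $H(s)$, and $s$ is its \emph{secret}. As in~\cite{CGPC24}, $H$ is a one-way permutation. Throughout the paper we assume that one of the following conditions holds. Either is enough, and neither is used in the impossibility proofs.
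\begin{description}
\item[(h1)] $H$ acts on sequences of $\lambda$-bit blocks, by applying a one-way permutation $H_0$ to each block.
\item[(h2)] $H$ is a permutation of $\{0,1\}^\lambda$ that has a hard-core function with $\lambda^{\Omega(1)}$ output bits, and enhanced trapdoor permutations exist. (Such a hard-core function exists if $H$ is subexponentially hard to invert~\cite{GL89}.)
\end{description}

\paragraph{Contracts.}
The seller of an arc can place its asset in a contract, at most once. A \emph{$k$-HTLC} has at most $k$ \emph{clauses}, each consisting of a hashlock and a timeout. At any step after the contract is created and not later than the timeout of a clause, the buyer can claim the asset by presenting the secret of this clause. We then say that the buyer \emph{uses} the clause. The seller learns the clause and its secret. An asset that is not claimed returns to the seller. An HTLC is a $1$-HTLC. By a \emph{claim} we always mean a successful one.

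\paragraph{Swap protocols.}
Time consists of steps $1,\dots,T$, where $T$ is polynomial in $\lambda$ and bounds all timeouts. In each step a party can create contracts, claim assets, and send private authenticated messages. These actions are observed at the beginning of the next step. Local computation must be efficient, but it does not consume steps.

A \emph{$k$-HTLC protocol} gives each party a randomized algorithm that selects its actions from what it has observed so far. In particular, it specifies how the party responds to misbehavior. A party is \emph{honest} if it runs this algorithm, and the \emph{conforming execution} is the one in which all parties are honest. An HTLC protocol has \emph{owned hashlocks} if, in the conforming execution, the secret of each contract is stored in the memory of some party at the step when the contract is created.

Our protocols need only that a contract is visible to its seller and buyer. In the impossibility proofs, contracts and claims may be public, messages may be broadcast, and the random tapes of the parties may be correlated by a trusted dealer.

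\paragraph{Protocol properties.}
The outcome of a party is \emph{acceptable} if it receives all its incoming assets or keeps all its outgoing assets. A protocol is \emph{live} if all assets are claimed in the conforming execution. It is \emph{safe} if each honest party obtains an acceptable outcome against every efficient strategy of the remaining parties. Both properties may fail with negligible probability. A protocol is \emph{atomic} if it is live and safe and, in addition, no coalition can improve its outcome by deviating while the other parties are honest. The preferences that define ``improve'' are those of~\cite{Herlihy18,CGPC24}. We do not need them, because of the following fact.

\begin{lemma}[{\cite[Lemma~1]{CGPC24}}]\label{lem:nash}
A live and safe protocol for a strongly connected digraph is atomic.
\end{lemma}

%======================================================================
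\section{An Atomic Protocol for Co-Reducible Digraphs}
\label{sec:protocol}

In this section we prove the $(\Leftarrow)$ implications of Theorems~\ref{thm:main} and~\ref{thm:k}. We first define schemes and show that co-reducible digraphs have $1$-schemes. We then turn any $k$-scheme into a protocol.

\subsection{Schemes}
\label{sec:schemes}

A \emph{$k$-scheme} for $G$ consists of a vertex $\ell$ called the \emph{leader}, a nonempty set $K$ of incoming arcs of $\ell$ called \emph{starting arcs}, and at most $k$ \emph{labels} on each arc. A label is a pair $(S,\tau)$, where $S\subseteq V$ and $\tau$ is a positive integer. We require two properties.
\begin{description}
\item[(s1)] Every starting arc has a label $(S,\tau)$ with $S=\emptyset$.
\item[(s2)] If an outgoing arc of $v$ has a label $(S,\tau)$ with $v\notin S$, then every incoming arc $f\notin K$ of $v$ has a label $(S',\tau')$ with $S'\subseteq S\cup\{v\}$ and $\tau'>\tau$.
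\end{description}
Intuitively, a label $(S,\tau)$ is a clause with timeout $\tau$ that can be used only after all parties in $S$ have claimed their incoming assets. If $v\in S$, such a clause on an outgoing arc is harmless to $v$. If $v\notin S$, then (s2) lets $v$ respond to it.

A \emph{starting path} is a walk with pairwise distinct sellers whose last arc, and no other, is a starting arc. For every vertex $v$, a shortest walk from $v$ that ends with a starting arc is a starting path.

\begin{lemma}\label{lem:path}
Let $e_1,\dots,e_p$ be a starting path with sellers $v_1,\dots,v_p$. Then each $e_i$ has a label $(S_i,\tau_i)$ such that $S_i\subseteq\{v_{i+1},\dots,v_p\}$ and $\tau_1>\dots>\tau_p$. Moreover, every arc of $G$ has at least one label.
\end{lemma}

\begin{proof}
The label of $e_p$ comes from (s1). Given the label of $e_{i+1}$, we have $v_{i+1}\notin S_{i+1}$, so (s2) provides the label of $e_i$. For the last statement, let $f\notin K$ be an arc with buyer $v$, and apply (s2) to the first arc of a starting path from $v$.
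\end{proof}

\begin{lemma}\label{lem:to-scheme}
Every co-reducible digraph has a $1$-scheme, which can be found in polynomial time.
\end{lemma}

\begin{proof}
Suppose that the $r$-forward arcs form no cycle. Let $\ell=r$, and let $K$ consist of all incoming arcs of $r$. Let $\Dom(v)$ be the set of vertices other than $r$ that lie on every path from $v$ to $r$. Let $d(v)$ be the maximum length of a path from $v$ to $r$ that consists of $r$-forward arcs. Give each arc $(u,v)$ the label $(\Dom(v),d(v)+1)$.

Since $\Dom(r)=\emptyset$, (s1) holds. For $v=r$, (s2) is vacuous. Let $v\neq r$, and let $(v,w)$ be an arc with $v\notin\Dom(w)$. Some path from $w$ to $r$ avoids $v$, so $(v,w)$ is $r$-forward and $d(v)>d(w)$. Any path from $w$ to $r$ extends to a path from $v$, so $\Dom(v)\subseteq\Dom(w)\cup\{v\}$. This gives (s2). The sets $\Dom(v)$ are found by reachability tests, and the values $d(v)$ are longest-path lengths in an acyclic digraph.
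\end{proof}

\subsection{Protocol \RSP\ for Blockwise Hashlocks}
\label{sec:h1}

Assume (h1), and fix a $k$-scheme. For every instance of (s2), fix one label $(S',\tau')$ that satisfies it, and call it the \emph{successor} of $(S,\tau)$ on $f$.

Each party $v$ draws two random blocks $x_v$ and $y_v$. It releases $y_v$ to confirm that its incoming contracts are in place, and it releases $x_v$ when it responds to the loss of an asset. For $S\subseteq V$, let $\sigma_S$ be the concatenation, in a fixed order, of all blocks $y_w$ for $w\in V$ and all blocks $x_w$ for $w\in S$. By (h1), the hashlock $H(\sigma_S)$ can be assembled from the values $H_0(x_w)$ and $H_0(y_w)$ without knowing $\sigma_S$. Protocol \RSP\ (for \emph{relay-scheme protocol}) is given in Figure~\ref{fig:rsp}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Protocol} \RSP\ for a party $v$:
\begin{itemize}\setlength{\itemsep}{0pt}
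\item \emph{At step 1:} Draw $x_v$ and $y_v$. Send $H_0(x_v)$ and $H_0(y_v)$ to all parties.
\item \emph{At step 2:} Record these two values and the received ones in a table. (If one is missing, stop.) Create all outgoing contracts. Each label $(S,\tau)$ of an arc gives a clause with timeout $\tau+3$ and hashlock $H(\sigma_S)$, assembled from the table.
\item \emph{At step 3:} Check that all incoming contracts exist and agree with the scheme and with the table. (If not, stop.) If $v\ne\ell$, send $y_v$ to $\ell$.
\item \emph{At step 4, if $v=\ell$:} Check that all blocks $y_w$ have arrived and agree with the table. (If not, stop.) Claim all starting arcs with the secret $\sigma_\emptyset$.
\item \emph{Response:} On first observing that an outgoing asset was claimed, say with label $(S,\tau)$ where $v\notin S$, claim each incoming arc $f\notin K$ using the successor of $(S,\tau)$ on $f$.
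\end{itemize}
\end{minipage}}
\caption{Protocol \RSP. A party that stops takes no further action.}
\label{fig:rsp}
\end{figure}

\begin{lemma}\label{lem:h1}
Under (h1), Protocol \RSP\ is an atomic $k$-HTLC protocol.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nash}, we only need to verify safety and liveness.

\emph{Safety.} Let $v$ be honest. Until $v$ releases $x_v$, its actions depend on $x_v$ only through $H_0(x_v)$, and the same holds for $y_v$. To present either block earlier, the other parties would have to invert $H_0$ at a random point. We disregard this negligible event.

Suppose that an outgoing asset of $v$ is claimed, and let $(S,\tau)$ be the label used in the first such claim. Its secret contains $y_v$, so $v$ has released $y_v$. Hence $v$ has passed the check in step~3, and if $v=\ell$ then it has claimed all starting arcs. Since $v$ has not yet released $x_v$, we have $v\notin S$.

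The claim shows $v$ the preimages of its table entries for all $y_w$, and for all $x_w$ with $w\in S$. The incoming contracts were checked against the same table. A successor $(S',\tau')$ satisfies $S'\subseteq S\cup\{v\}$, so $v$ can assemble its secret. The claim is observed by step $\tau+4\le\tau'+3$, so $v$ is also in time. Thus $v$ receives all its incoming assets.

\emph{Liveness.} If all parties are honest, all checks succeed and the starting arcs are claimed. By the argument above, whenever an arc is claimed, so are all incoming arcs of its seller. As $G$ is strongly connected, all arcs are claimed.
\end{proof}

\subsection{Protocol \RSP\ for Fixed-Length Hashlocks}
\label{sec:h2}

Now assume (h2). We use the following result~\cite{GMW87,GL05}. If enhanced trapdoor permutations exist, then every efficient randomized functionality can be computed over point-to-point channels with \emph{security with abort}, against any number of corrupted parties. This means that the computation can be replaced by a trusted party that hands out the outputs, except that the corrupted parties, after seeing their own outputs, may prevent honest parties from receiving theirs.

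Stretch the hard-core function with a pseudorandom generator to a function $P$ whose value consists of one $\lambda$-bit block $P_f(s)$ for each arc $f$. For random $s$, the string $P(s)$ is indistinguishable from uniform even given $H(s)$. Below, labels on different arcs are considered different. We replace step~1 by a secure computation of the following functionality.
\begin{itemize}\setlength{\itemsep}{0pt}
\item For each label $c$, draw an independent random secret $s_c$. Give all parties the hashlocks $H(s_c)$, and the public seed of $P$ if it has one.
\item If $c$ is a label on an outgoing arc of $v$ and $c'$ is its successor on $f$, give $v$ the string $s_{c'}\oplus P_f(s_c)$.
\item For each starting arc, take a label with $S=\emptyset$ and split its secret into $n$ random XOR-shares, one per party. The list of shares of $v$ plays the role of $y_v$.
\end{itemize}
A party that gets no output stops. All later steps and timeouts are shifted by the duration of this computation, and the table now consists of the hashlocks $H(s_c)$. In step~4, the leader reconstructs the starting secrets and proceeds only if all of them match their hashlocks. In its response, a party uses the revealed secret $s_c$ to unmask the secrets of the successors.

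\begin{lemma}\label{lem:h2}
Under (h2), the modified protocol is an atomic $k$-HTLC protocol.
\end{lemma}

\begin{proof}
We may assume that a trusted party computes the functionality. Let $v$ be an honest party that receives its output. The proof of Lemma~\ref{lem:h1} applies once we show that the other parties have a negligible chance of presenting a secret $s_c$ with $c\in U$, in each of two situations:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(i)] $U$ is the set of all labels, and $v$ has not released $y_v$ (for $v=\ell$: has not claimed the starting arcs);
\item[(ii)] $U$ is the set of labels $(S,\tau)$ with $v\in S$, and $v$ has not responded.
\end{enumerate}
Give the other parties all secrets outside $U$. Their shares reveal nothing about secrets in $U$: in (i) the shares of $v$ are missing, and in (ii) the shared secrets are outside $U$. The actions of $v$ can be simulated without the secrets in $U$. In particular, the leader's check in step~4 succeeds exactly when the shares it receives have the same XOR as the true shares of the other parties.

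Suppose that a party $w\ne v$ holds a string $s_{c'}\oplus P_f(s_c)$ with $c'\in U$. By (s2), $c$ also belongs to $U$ and has a smaller timeout than $c'$. Process the labels $c\in U$ in order of increasing timeouts, replacing $P(s_c)$ by a uniform string. When $c$ is processed, every string that masks $s_c$ is already hidden by a one-time pad. So $s_c$ enters the view only through $H(s_c)$ and $P(s_c)$, and the replacement cannot be detected. At the end, each $s_c$ with $c\in U$ enters the view only through $H(s_c)$, and finding it means inverting $H$. Success can be tested using the hashlocks alone, so its probability was negligible before the replacements as well.
\end{proof}

%======================================================================
\section{A Characterization of Digraphs that Admit HTLC Protocols}
\label{sec:necessity}

We now prove the $(\Rightarrow)$ implications. Let $\protP$ be a live and safe $k$-HTLC protocol for $G$. We cannot assume anything about how $\protP$ generates its secrets or what its messages mean. Instead, we let a coalition discover secrets by running the algorithms of its own members on invented histories.

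\subsection{Basic Properties of HTLC Protocols}

Fix the random tapes of all parties so that all assets are claimed in the conforming execution. The choice of tapes will be refined in Lemma~\ref{lem:relay}.

\paragraph{Base runs.}
A \emph{turn} consists of all actions of one party in one step. Order the $nT$ turns by step, and within a step by party. For a party $v$ and $0\le i\le nT$, let $\solo{v}{i}$ be the following execution. The first $i$ turns are as in the conforming execution. In all later turns $v$ follows $\protP$, while the other parties do nothing. Actions depend only on earlier steps, so $v$ is honest throughout $\solo{v}{i}$.

Let $j$ be the smallest index such that some party $\ell$ claims an asset in $\solo{\ell}{j}$. It exists by liveness, and $j\ge1$ because $v$ has no incoming contracts in $\solo{v}{0}$. Let $t$ be the step containing turn $j$. The \emph{base runs} are
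\[
Y_v=\solo{v}{j-1}\quad(v\in V)\qquad\text{and}\qquad X=\solo{\ell}{j}.
\]
The \emph{protagonist} of $Y_v$ is $v$, and that of $X$ is $\ell$. In every base run, the protagonist acts up to step $t$ exactly as in the conforming execution.

By the choice of $j$, party $v$ claims nothing in $Y_v$. No claim occurs in the first $j$ turns, since a claim by $w$ in turn $i\le j$ would also occur in $\solo{w}{i-1}$. Finally, $\ell$ makes no claim in $X$ up to step $t$, because it would make the same claim in $Y_\ell$.

Let $C$ be the set of clauses that belong to contracts created in the first $j$ turns and have timeout greater than $t$. Clauses on different arcs are considered different. We write $\tau(c)$ for the timeout of $c$.

Let $Z$ be a base run with protagonist $v$, and let $c\in C$ be a clause on an outgoing arc of $v$. This contract is created in $Z$ and is never claimed. Define $Z[c]$ to be the execution obtained from $Z$ by letting the buyer use $c$ at step $\tau(c)$, while $v$ continues to follow $\protP$. The secret of $c$ is unique, so $Z[c]$ is well defined. Party $v$ acts in the same way in $Z$ and in $Z[c]$ up to step $\tau(c)$. Consequently:
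\begin{equation}\label{eq:later}
\text{a clause that $v$ uses in $Z[c]$ is either used in $Z$, or has timeout greater than $\tau(c)$.}
\end{equation}
All clauses used in $X$ or in $Z[c]$ belong to $C$.

\paragraph{What a coalition knows.}
For a base run $Z$ with protagonist $u$, let $\Kn(Z)$ be the smallest subset of $C$ that satisfies the following conditions.
\begin{description}\setlength{\itemsep}{0pt}
\item[(k1)] It contains every clause whose secret is stored by a party other than $u$ at some step $\le t$ of the conforming execution.
\item[(k2)] If $Z\ne Y_\ell$, it contains every clause used in $X$.
\item[(k3)] If it contains a clause $c$ on an outgoing arc of a party $v\ne u$, and $Z'$ is a base run with protagonist $v$, then it contains every clause that $v$ uses in $Z'[c]$.
\end{description}

\begin{lemma}\label{lem:relay}
For large $\lambda$, the tapes can be chosen so that all assets are claimed in the conforming execution and the following holds. If $Z$ is a base run with protagonist $u$, and $c\in\Kn(Z)$ is a clause on an outgoing arc of $u$, then $u$ claims all its incoming assets in $Z[c]$.
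\end{lemma}

\begin{proof}
We describe an efficient attack by the coalition $V\setminus\{u\}$ that produces the execution $Z[c]$. Outwardly, the coalition behaves as in $Z$ until it uses $c$ at step $\tau(c)$. We need to show that it has the secret of $c$ by then.

At step $t+1$, the coalition can privately reproduce every base run $Z'$ whose protagonist $v$ is one of its members. Indeed, it has the tape of $v$, and it knows all that $v$ observes in the first $j$ turns. The actions of its members in these turns can be computed, and those of $u$ have really taken place. After these turns only $v$ acts in $Z'$. For the same reason the coalition knows $C$. Given the secret of a clause $c'$ on an outgoing arc of $v$, it can also reproduce $Z'[c']$, and read off the secrets that $v$ presents there. It has the secrets in (k1) as well.

\underline{Case 1}: $Z\ne X$. If $u\ne\ell$, the coalition can reproduce $X$, and if $u=\ell$ then (k2) does not apply. In either case it computes the secrets of all clauses in $\Kn(Z)$ at step $t+1\le\tau(c)$. This takes at most $n+1+2k|A|$ simulations.

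\underline{Case 2}: $Z=X$. Now the coalition learns the secret of a clause $c'$ in (k2) by watching the real party $\ell$, by step $\tau(c')+1$. Rule (k3) involves only the runs $Y_v$, in which no clause is used. So by~\eqref{eq:later} each application of (k3) strictly increases the timeout. By induction, the secret of every clause $c'\in\Kn(X)$ that is not used in $X$ is known by step $\tau(c')$. This applies to $c$, which lies on an outgoing arc of $\ell$.

In $Z[c]$ the honest party $u$ loses an asset. So, unless $u$ claims all its incoming assets, the attack leaves it with an unacceptable outcome.

It remains to choose the tapes. The attack is specified by $j$, $\ell$, the name of the base run, and the position of $c$ (an arc and an index at most $k$). For any values of these parameters it can be attempted on any tapes, with the coalition giving up if it lacks the secret. The number of parameter values is polynomial in $\lambda$. For each $u$, choosing them at random is an efficient strategy, so by safety the probability that at least one of these attacks succeeds is negligible. Thus, for large $\lambda$, there are tapes on which the conforming execution transfers all assets and every attack fails.
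\end{proof}

From now on the tapes are as in Lemma~\ref{lem:relay}.

\subsection{Proof of the $(\Rightarrow)$ Implications in Theorems~\ref{thm:main} and~\ref{thm:k}}

\begin{lemma}\label{lem:extract}
If $G$ has a live and safe $k$-HTLC protocol, then $G$ has a $k$-scheme.
\end{lemma}

\begin{proof}
Let $\ell$ be the leader, and let $K$ be the set of arcs claimed in $X$. Put $B_\ell=X$, and $B_u=Y_u$ for $u\ne\ell$. For each $c\in C$, give the arc of $c$ the label $(S(c),\tau(c))$, where
\[
S(c)=\{u\in V: c\notin\Kn(B_u)\}.
\]
By (k2), each clause used in $X$ has $S(c)=\emptyset$. This is (s1).

To verify (s2), let $c$ be a clause on an outgoing arc of $v$ with $v\notin S(c)$, and let $f\notin K$ be an incoming arc of $v$. By Lemma~\ref{lem:relay}, $v$ claims $f$ in $B_v[c]$, using some clause $c'$. Arc $f$ is not claimed in $B_v$, so $\tau(c')>\tau(c)$ by~\eqref{eq:later}. If $u\notin S(c)\cup\{v\}$, then $c\in\Kn(B_u)$, and (k3) gives $c'\in\Kn(B_u)$. Hence $S(c')\subseteq S(c)\cup\{v\}$.
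\end{proof}

Lemmas~\ref{lem:h1}, \ref{lem:h2} and~\ref{lem:extract} prove Theorem~\ref{thm:k}. Together with Lemma~\ref{lem:to-scheme}, the next lemma then proves Theorem~\ref{thm:main}. The root $r$ that it produces may differ from the leader.

\begin{lemma}\label{lem:from-scheme}
If $G$ has a $1$-scheme, then $G$ is co-reducible.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:path}, each arc $e$ has exactly one label $(S_e,\tau_e)$. Let $D$ be the set of arcs that lie on starting paths. If $e\in D$ has seller $v$, then $v\notin S_e$ by Lemma~\ref{lem:path}. So (s2) gives $\tau_f>\tau_e$ for each incoming arc $f\notin K$ of $v$. Therefore
\begin{equation}\label{eq:closed}
\text{every closed walk in $D$ contains a starting arc.}
\end{equation}

Let $Q$ be the set of vertices from which $\ell$ is reachable without using starting arcs. Only starting arcs can enter $Q$ from outside. A simple path from $\ell$ uses no starting arc, so any two vertices of $Q$ are joined by a path inside $Q$ without starting arcs. We call such paths \emph{inner}.

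Call $q\in Q$ an \emph{exit} if it has an outgoing arc that is a starting arc or leaves $Q$. A starting path from $\ell$ shows that an exit exists. From each exit $q$ there is a starting path whose only seller in $Q$ is $q$, because a walk that has left $Q$ can return only through a starting arc. It follows that every simple inner path that ends at an exit extends to a starting path, and so it lies in $D$. If there were two exits, the inner paths between them in the two directions would contradict~\eqref{eq:closed}. Hence there is a unique exit $r$.

Consider a simple path ending at $r$. From its first vertex in $Q$ onward it is an inner path, because it meets the exit only at its end. The part before that vertex, if nonempty, is a starting path. So all $r$-forward arcs are in $D$.

By~\eqref{eq:closed}, a cycle of $r$-forward arcs would contain a starting arc, and so it would pass through $\ell\in Q$. To get from $\ell$ to a starting arc, it would have to use an outgoing arc of $r$. No such arc is $r$-forward, so there is no such cycle.
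\end{proof}

\subsection{Proof of Theorem~\ref{thm:owned}}

The $(\Leftarrow)$ implication is due to Clark et al.~\cite[Theorem~1]{CGPC24}. They give an atomic HTLC protocol for every reuniclus digraph, in which each hashlock is computed by one party from its own secret.

For the $(\Rightarrow)$ implication, let $k=1$ and assume that $\protP$ has owned hashlocks. By Lemmas~\ref{lem:path} and~\ref{lem:extract}, each arc $e$ has exactly one clause in $C$. We identify this clause with $e$. Define
\[
L(e)=\{u\in V: e\notin\Kn(Y_u)\}.
\]
This set will play the role of the party that ``protects'' $e$ in~\cite{CGPC24}. Once we have the next lemma, the argument parallels theirs.

\begin{lemma}\label{lem:L}
{\rm(a)} $|L(e)|\le1$ for each arc $e$.

{\rm(b)} If $e$ is an outgoing arc of $v$ and $v\notin L(e)$, then each incoming arc $f$ of $v$ satisfies $\tau(f)>\tau(e)$ and $L(f)\subseteq L(e)\cup\{v\}$.

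{\rm(c)} $L(f)\subseteq\{\ell\}$ for each incoming arc $f$ of $\ell$.
\end{lemma}

\begin{proof}
(a) Some party $x$ stores the secret of $e$ when the contract is created, which is at a step $\le t$. By (k1), $L(e)\subseteq\{x\}$.

(b) By Lemma~\ref{lem:relay}, $v$ claims $f$ in $Y_v[e]$. The inequality follows from~\eqref{eq:later}, and the inclusion from (k3).

(c) Take a simple cycle from $\ell$ to $\ell$ that ends with a starting arc $g$, and let $e$ be its first arc. This cycle is a starting path in the scheme of Lemma~\ref{lem:extract}. By Lemma~\ref{lem:path}, $\tau(e)>\tau(g)$ and $\ell\notin S(e)$. The latter means that $e\in\Kn(X)$, so by Lemma~\ref{lem:relay} $\ell$ claims all its incoming assets in $X[e]$.

If $\ell\notin L(e)$, then (b) would give $\tau(g)>\tau(e)$. So $L(e)=\{\ell\}$ by (a). Thus $e\in\Kn(Y_u)$ for each $u\ne\ell$, and (k3) with $Z'=X$ puts all incoming arcs of $\ell$ in $\Kn(Y_u)$.
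\end{proof}

Let $F$ be the set of arcs $e$ whose seller is not in $L(e)$. By Lemma~\ref{lem:L}(b), timeouts decrease along walks in $F$, so $F$ has no cycle. Applying Lemma~\ref{lem:L}(b) backwards along a walk, as in Lemma~\ref{lem:path}, we also obtain:
\begin{equation}\label{eq:back}
\begin{minipage}{0.85\textwidth}
if a walk has pairwise distinct sellers, and none of them is in $L(e)$ for its last arc $e$, then the whole walk lies in $F$.
\end{minipage}
\end{equation}
By~\eqref{eq:back} and Lemma~\ref{lem:L}(c), every simple path to $\ell$ lies in $F$. So each $v\ne\ell$ has an outgoing arc in $F$. Since $F$ has no cycle, $\ell$ has none.

Now take any arc $e$, and any simple path from $\ell$ to the seller of $e$. This path followed by $e$ is a walk with distinct sellers whose first arc is not in $F$. By~\eqref{eq:back}, $L(e)$ contains a vertex of the path. Hence $L(e)$ consists of a single vertex $x(e)$, and $x(e)$ lies on every path from $\ell$ to the seller of $e$. Note that $x(e)=\ell$ for all arcs incident with $\ell$.

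For $v\ne\ell$, let $f_v$ be the last arc of a shortest path from $\ell$ to $v$, and put $p(v)=x(f_v)$. This vertex precedes $v$ on that path. So the map $p$ is the parent function of a tree on $V$ rooted at $\ell$.

We claim that $x(e)\in\{v,p(v)\}$ for every arc $e$ incident with $v\ne\ell$. If $e$ is outgoing and not in $F$, then $x(e)=v$. If $e$ is outgoing and in $F$, then Lemma~\ref{lem:L}(b) applied to $f_v$ gives $x(e)=p(v)$. At least one such arc exists, so Lemma~\ref{lem:L}(b) proves the claim for incoming arcs too.

Applying this at both ends of an arc $e$, we see that $e$ joins either a parent and its child or two siblings. In the second case $x(e)$ is their common parent, so $e\in F$. Thus the arcs between siblings form no cycle.

For each non-leaf vertex $b$, let $G_b$ be the subgraph induced by $b$ and its children. These subgraphs cover $G$, they intersect as required in the definition of reuniclus digraphs, and every cycle of $G_b$ contains $b$. It remains to check that $G_b$ is strongly connected. For any vertex $w$, each arc with exactly one end among the proper descendants of $w$ has $w$ as its other end. So a simple path between two vertices of $G_b$ can neither descend below a child of $b$ nor leave the subtree of $b$, and therefore it stays in $G_b$. Hence $G$ is a reuniclus digraph, which proves Theorem~\ref{thm:owned}.

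%======================================================================
\section{The Number of Clauses per Contract}
\label{sec:count}

By Theorem~\ref{thm:k}, Theorem~\ref{thm:count} follows from the two lemmas below.

\begin{lemma}\label{lem:lower}
If the complete digraph on $n$ vertices has a $k$-scheme, then $k\ge 2^{n-2}/(n-1)^2$.
\end{lemma}

\begin{proof}
Fix a starting arc $(z,\ell)$, and consider any set $W\subseteq V\setminus\{\ell\}$ that contains $z$. Say that a label $(S,\tau)$ on an arc with seller $v$ \emph{fits} $W$ if $v\in W$ and $S\subseteq W\setminus\{v\}$. By (s1), some label on $(z,\ell)$ fits $W$. Take a fitting label with the largest $\tau$.

We claim that $S\cup\{v\}=W$. Otherwise, choose $x\in W\setminus(S\cup\{v\})$. Since $v\ne\ell$, the arc $(x,v)$ is not a starting arc. By (s2) it has a label $(S',\tau')$ with $S'\subseteq S\cup\{v\}\subseteq W\setminus\{x\}$ and $\tau'>\tau$. This label fits $W$, contradicting the choice of $\tau$.

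So the chosen label, together with its arc, determines $W$. There are $2^{n-2}$ sets $W$, and $(n-1)^2$ arcs whose seller is not $\ell$.
\end{proof}

\begin{lemma}\label{lem:upper}
Every swap digraph on $n$ vertices has a $k$-scheme with $k=O(2^n/n^2)$.
\end{lemma}

\begin{proof}
Pick any leader $\ell$, and let all its incoming arcs be starting arcs. Properties (s1) and (s2) survive the deletion of arcs, so we may assume that $G$ is complete. Let $N=n-1$.

\emph{The scheme.} Take a complete binary tree whose leaves have height $1$ and whose root has height $N$. Assign to each node $\beta$ a party $p(\beta)\neq\ell$, so that every root-to-leaf path carries each such party exactly once. The assignment will be chosen later. Let $\tau(\beta)\in\{1,\dots,2^N-1\}$ be the position of $\beta$ in the in-order traversal.

Call $\alpha$ a \emph{right ancestor} of $\beta$ if $\beta$ is in the right subtree of $\alpha$. Let $R(\beta)$ be the set of parties assigned to the right ancestors of $\beta$. Let $q(\beta)$ be the party assigned to the lowest right ancestor, or $\ell$ if there is none. For each node $\beta$, put the label $(R(\beta),\tau(\beta))$ on the arc $(p(\beta),v)$ whenever $v=q(\beta)$ or $v$ occurs in the left subtree of $\beta$. In addition, give each arc $(x,v)$ the \emph{late} label $(\{x\}\setminus\{\ell\},2^N)$.

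The nodes on the leftmost path of the tree give (s1). Property (s2) is vacuous for $\ell$. For $v\ne\ell$, a label on an outgoing arc of $v$ whose set omits $v$ has the form $(R(\alpha),\tau(\alpha))$ with $p(\alpha)=v$. Consider an incoming arc $(x,v)$. If $x\in R(\alpha)\cup\{\ell\}$, its late label satisfies (s2). Otherwise, follow the path from the root to $\alpha$ and, unless $\alpha$ is a leaf, continue along the leftmost branch of its right subtree. This path has a node $\beta$ with $p(\beta)=x$, and there are two possibilities.
\begin{itemize}\setlength{\itemsep}{0pt}
\item If $\beta$ is above $\alpha$, then $\alpha$ is in the left subtree of $\beta$, because $x\notin R(\alpha)$. Also $R(\beta)\subseteq R(\alpha)$.
\item If $\beta$ is below $\alpha$, then $q(\beta)=v$ and $R(\beta)=R(\alpha)\cup\{v\}$.
\end{itemize}
In both cases $\tau(\beta)>\tau(\alpha)$, and $(x,v)$ carries the label $(R(\beta),\tau(\beta))$. So (s2) holds.

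\emph{The assignment.} We may assume that $N\ge4$. Choose a prime $a$ with $N/4<a\le N/2$, and a set $U$ of $a$ parties other than $\ell$. Assign the remaining $N-a$ parties to the top $N-a$ levels, one party per level. Below these levels are $2^{N-a}$ subtrees of height $a$.

Identify both $U$ and the set of heights $\{1,\dots,a\}$ with $\mathbb{Z}_a$. In each subtree, choose an affine bijection $\pi$ of $\mathbb{Z}_a$, and assign party $\pi(i)$ to all nodes of height $i$. Use each of the $a(a-1)$ affine bijections for at most $\lceil 2^{N-a}/(a(a-1))\rceil$ subtrees.

\emph{Counting labels.} Fix an arc $(x,v)$. It has one late label, and fewer than $2^{N-a}$ labels from the top levels. If $v\notin U$, then only the leftmost branch of a subtree can contribute to it, so each subtree contributes at most one label. If $x\notin U$, the subtrees contribute nothing.

Now let $x,v\in U$, and consider a subtree in which $x=\pi(i)$ and $v=\pi(i')$. If $i>i'$, each node of height $i$ contributes one label. If $i<i'$, there is one contributing node for each node of height $i'$. So this subtree contributes $2^{a-\max(i,i')}$ labels. Each ordered pair of distinct heights is mapped to $(x,v)$ by exactly one affine bijection, and
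\[
\sum_{i\ne i'}2^{a-\max(i,i')}=\sum_{i=1}^{a}2(i-1)2^{a-i}<2^{a+1}.
\]
Therefore the number of labels on any arc is at most
\[
1+2^{N-a+1}+\Bigl(\frac{2^{N-a}}{a(a-1)}+1\Bigr)2^{a+1}=O(2^N/N^2),
\]
which completes the proof.
\end{proof}

%======================================================================
\end{document}
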